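\documentclass[oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{question}{Question}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{introcontractible}{Theorem \ref{thm:contractible}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introFC}{Corollary \ref{cor:FC}}

\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\DP}{\mathcal{D}^+}
\newcommand{\SF}{\mathcal{S}^f}

\title{The monoid Deligne complex, one cube at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36 (primary), 20F65, 20M32 (secondary)}
\keywords{Artin monoids, Artin groups, Deligne complex, cube complexes}

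\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Boyd, Charney and Morris-Wright that the Deligne complex of any Artin monoid embeds locally isometrically in the Deligne complex of the Artin group. By taking a single greatest common divisor, we show that the monoid complex meets each cube of the group complex in one face, if at all. Orthogonal projection onto these faces then pushes short paths into the monoid complex without lengthening them. No links, normal forms or spherical geometry are needed. We also recover convexity in the FC-type case, and use the same greatest common divisor to shorten the proof that the monoid complex is contractible.
\end{abstract}

\maketitle

\section{Introduction}

An Artin group is specified by a finite simple graph $\Gamma$ with vertex set $S$, in which each edge $\{s,t\}$ carries an integer $m_{st}\geq 2$. The group is
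\[
A=A_\Gamma=\langle\, S \mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}} \ \text{ for each edge } \{s,t\}\,\rangle .
\]
Read as a monoid presentation, the same formula defines the \emph{Artin monoid} $A^+$. A subset $T\subseteq S$ generates a subgroup $A_T$ of $A$ and a submonoid $A_T^+$ of $A^+$. We say that $T$ has \emph{finite type} if it generates a finite subgroup of the Coxeter group $A/\langle\!\langle s^2 : s\in S\rangle\!\rangle$, and we write $\SF$ for the collection of such subsets. When every clique of $\Gamma$ belongs to $\SF$, the group $A$ is said to be of \emph{FC-type}.

\subsection{The monoid Deligne complex}

Following Deligne \cite{Del72}, Charney and Davis \cite{CD95} assembled the cosets $gA_T$, $T\in\SF$, into a cube complex $\D$, the \emph{Deligne complex}, as a tool for the $K(\pi,1)$ conjecture. A positive version appears in Charney's work on $2$-dimensional Artin groups \cite{Cha99}. Using the monoid cosets of \cite{Boy20}, Boyd, Charney and Morris-Wright \cite{BCM22} defined a \emph{monoid Deligne complex} $\DP$ for every $\Gamma$, together with a natural map $\iota\colon\DP\to\D$. Each complex carries its own path metric, in which the cubes are unit Euclidean cubes.

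Our purpose is to give a simpler proof of their main theorem. The proof also supplies an explicit scale below which the two metrics agree.

\begin{intromain}
For every Artin group, $\iota$ identifies $\DP$ with a subcomplex of $\D$ and is a locally isometric embedding. More precisely, $d_{\DP}(x,y)=d_{\D}(x,y)$ for all $x,y\in\DP$ with $d_{\D}(x,y)<1$.
\end{intromain}

As in \cite{BCM22}, the conclusion becomes global when $\D$ is CAT(0).

\begin{introFC}
For $A$ of FC-type, $\iota$ is an isometric embedding with convex image, and $\DP$ is CAT(0).
\end{introFC}

The lemma behind our proof also gives quick access to the other theorem of \cite{BCM22}.

\begin{introcontractible}
The complex $\DP$ is contractible for every Artin monoid.
\end{introcontractible}

\subsection{Comparison with earlier work}

The only previous proof of Theorem~\ref{thm:main} that we know of is that of \cite[Section 5]{BCM22}, which works in the links of vertices. It splits each link into an upward and a downward part, and moves the downward part into a finite type monoid using the minimal coset representatives of \cite{Boy20}. Edges of the downward link are handled with powers of Garside elements and the uniqueness of reduced fractions \cite{Cha95}. A separate argument with least common multiples shows that the downward link is flag. Together these steps show that links in $\DP$ are full subcomplexes of links in $\D$, and the theorem then follows from the spherical geometry of links.

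We fix a cube instead of a vertex. The vertices of a cube are cosets $gA_U$ with a common representative $g$, and we ask which of them meet $A^+$. One greatest common divisor shows that the sets $U$ for which this happens are closed under intersection, so the corresponding vertices form a face. This treats all dimensions at once, with no choice of minimal representatives and no flag condition. The metric step is then a matter of resetting coordinates in $[0,1]^n$, and we prove it in full.

For Theorem~\ref{thm:main} we quote three standard facts about Artin monoids, all of which are also quoted in \cite{BCM22}: the monoid injects into the group, it has greatest common divisors, and finite type Artin groups consist of fractions. The first is a deep theorem of Paris \cite{Par02}. No proof can avoid it, as it is equivalent to the injectivity of $\iota$ on the vertices with $T=\emptyset$.

Several ideas below have antecedents. The description of $\DP$ inside $\D$ is that of \cite[Section 3]{BCM22}, and we reprove it. Cancelling a common divisor to find a positive element in an intersection of cosets already occurs in \cite[Lemma 5.8]{BCM22}. Our Lemma~\ref{lem:key} is an interpolation property of Riesz type; when $S\in\SF$ it follows from the familiar fact that the prefix order on $A$ is a lattice. Meeting each cube in a face is another form of the full link condition of \cite{HW08}; see \cite{SS23} for a detailed treatment of that condition in CAT(0) complexes, by way of tangent cones. Our projection is a local analogue of the usual projection onto a convex subcomplex. Finally, Theorem~\ref{thm:contractible} is proved by the same induction as in \cite{BCM22}, which is classical for Coxeter groups \cite{Dav08}. The saving there is that Lemma~\ref{lem:key} replaces the coset theory of \cite{Boy20}, and two straight-line homotopies replace a retraction glued together from cubes.

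\subsection{Discussion and further questions}

It is asked in \cite{BCM22} whether these results extend to the Moussong metric, or to the clique cube complex. We do not settle either problem. Our projections rely on the right angles of the cubical metric. For the clique cube complex, a first step would be to answer the following.

\begin{question}
Does Lemma~\ref{lem:key} remain true when $T$ is an arbitrary clique of $\Gamma$?
\end{question}

\subsection{Outline}

Section~\ref{sec:background} states the results we quote. In Section~\ref{sec:definition} we define $\DP$, embed it in $\D$, and prove the interpolation lemma. Section~\ref{sec:contractible} treats contractibility. Section~\ref{sec:convex}, which is independent of Section~\ref{sec:contractible}, proves the main theorem and its corollary.

\section{Background}\label{sec:background}

In this section we fix notation and list the outside results that will be used.

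\subsection{Artin groups and monoids}

\begin{theorem}[Paris \cite{Par02}]\label{thm:paris}
The natural homomorphism $A^+\to A$ is injective.
\end{theorem}

We therefore regard $A^+$ as a subset of $A$, and call its elements, including the identity $e$, \emph{positive}. If $a=xy$ with $x$ and $y$ positive, then $x$ is a \emph{left divisor} and $y$ is a \emph{right divisor} of $a$. For arbitrary $g,h\in A$ we write $g\preceq h$ if $g^{-1}h$ is positive.

The two sides of a defining relation have the same length and involve the same letters. Hence all positive words for an element $a\in A^+$ have the same length $l(a)$ and the same set of letters. In particular,
\begin{equation}\label{eq:letters}
\text{$A_T^+$ is closed under left and right divisors, and } A_U^+\cap A_V^+=A_{U\cap V}^+ .
\end{equation}

\begin{theorem}[{Brieskorn--Saito \cite[\S\S4--5]{BS72}}]\label{thm:BS}
\leavevmode
\begin{enumerate}
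\item Any two elements of $A^+$ have a greatest common right divisor, that is, a common right divisor $u$ such that every common right divisor of the two is a right divisor of $u$.
\item If $T\in\SF$, every element of $A_T$ can be written both as $xy^{-1}$ and as $v^{-1}w$, with $x,y,v,w\in A_T^+$.
\item For $a\in A^+$, the set $T_a$ of generators that are right divisors of $a$ belongs to $\SF$.
\end{enumerate}
\end{theorem}

Part (3) is needed only in Section~\ref{sec:contractible}.

\subsection{Cube complexes}\label{sec:cubes}

A \emph{face} of the cube $[0,1]^n$ is obtained by fixing some of the coordinates, possibly none, at $0$ or $1$. The \emph{projection} onto a face resets those coordinates to their fixed values. It sends each point to the nearest point of the face, and does not increase distances. Two faces $F$ and $G$ are disjoint exactly when they fix some coordinate at opposite values. This has two immediate consequences.
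\begin{itemize}
\item[(F1)] If $F$ and $G$ are at distance less than $1$, then they meet.
\item[(F2)] If $F$ and $G$ meet, then the projection onto $G$ restricts on $F$ to the projection of $F$ onto its face $F\cap G$.
\end{itemize}

Each point $x$ of a cube complex $X$ lies in the relative interior of a unique cube, its \emph{carrier}, which is a face of every cube containing $x$. A \emph{string} from $x$ to $y$ is a sequence of points $x=x_0,\dots,x_n=y$, together with cubes $C_i$ containing $x_{i-1}$ and $x_i$. Its length is $\sum_i|x_i-x_{i-1}|$, where the $i$th term is measured in $C_i$. The path metric $d_X(x,y)$ is the infimum of the lengths of strings from $x$ to $y$ \cite[Chapter I.7]{BH99}.

For Corollary~\ref{cor:FC} only, we need two more facts. A connected finite-dimensional cube complex is a geodesic space \cite[Theorem I.7.50]{BH99}. In a CAT(0) space, local geodesics are geodesics, and a geodesic is determined by its endpoints \cite[Proposition II.1.4]{BH99}.

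\begin{definition}[\cite{CD95}]
The vertices of the \emph{Deligne complex} $\D$ are the cosets $gA_T$ with $g\in A$ and $T\in\SF$, ordered by inclusion. For $R\subseteq T$, the interval
\[
[gA_R,gA_T]=\{gA_U \mid R\subseteq U\subseteq T\}
\]
is the vertex set of a cube, which we denote by the same symbol. Its faces are given by the subintervals.
\end{definition}

Charney and Davis proved that $\D$ is CAT(0) when $A$ is of FC-type \cite[\S4.3]{CD95}.

\section{Definition of $\DP$ and positive cosets}\label{sec:definition}

We recall the definition of $\DP$, and then translate it into a statement about cosets in the group.

\begin{definition}[\cite{Boy20,BCM22}]
For $a\in A^+$, the \emph{monoid coset} $[a]_T$ is the class of $a$ under the equivalence relation on $A^+$ generated by
\[
a\sim_T b \iff ax=by \text{ for some } x,y\in A_T^+ .
\]
The \emph{monoid Deligne complex} $\DP$ has as vertices the monoid cosets with $T\in\SF$, ordered by inclusion, and has one cube for each interval. The map $\iota$ is given on vertices by $[a]_T\mapsto aA_T$.
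\end{definition}

Call a vertex $gA_T$ of $\D$ \emph{positive} if it contains a positive element.

\begin{lemma}\label{lem:embed}
The map $\iota$ is an isomorphism from $\DP$ onto the subcomplex of $\D$ formed by the cubes all of whose vertices are positive.
\end{lemma}

\begin{proof}
Let $T\in\SF$. By Theorem~\ref{thm:BS}(2), $a\sim_T b$ if and only if $a^{-1}b\in A_T$. Thus $[a]_T=aA_T\cap A^+$, and $aA_R\subseteq bA_T$ implies $[a]_R\subseteq[b]_T$. Conversely, if $[a]_R\subseteq[b]_T$, then $bA_T$ contains $a$ and each $as$ with $s\in R$. Hence $bA_T=aA_T$ and $R\subseteq A_T$, so $aA_R\subseteq bA_T$. It follows that $\iota$ is a well-defined isomorphism of posets onto the set of positive vertices. Any vertex containing a positive vertex is positive, so $\iota$ maps intervals onto intervals.
\end{proof}

From now on we identify $\DP$ with this subcomplex. It is connected: each positive vertex shares a cube with a positive singleton $\{a\}$, and $\{a\}$ and $\{as\}$ are both adjacent to $aA_{\{s\}}$.

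The next lemma contains the algebra behind both theorems. Note that $g$ is not assumed to be positive.

\begin{lemma}\label{lem:key}
Let $g\in A$ and $T\in\SF$, and let $a,b\in gA_T^+$ be positive. Then there is a positive element $c$ with $g\preceq c\preceq a$ and $c\preceq b$.
\end{lemma}

\begin{proof}
Since $a^{-1}b\in A_T$, Theorem~\ref{thm:BS}(2) gives positive $x,y$ with $ax=by$. Call this element $p$. Then $x$ and $y$ are common right divisors of the two positive elements
\[
p=ax=by \qquad\text{and}\qquad g^{-1}p=(g^{-1}a)x=(g^{-1}b)y .
\]
Let $u$ be the greatest common right divisor of $p$ and $g^{-1}p$, and put $c=pu^{-1}$. As $u$ is a right divisor of both, $c$ and $g^{-1}c$ are positive. As $x$ and $y$ are right divisors of $u$, the elements $c^{-1}a=ux^{-1}$ and $c^{-1}b=uy^{-1}$ are positive.
\end{proof}

\section{Contractibility for arbitrary Artin monoids}\label{sec:contractible}

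Our first application of Lemma~\ref{lem:key} is topological.

\begin{theorem}\label{thm:contractible}
The complex $\DP$ is contractible for every Artin monoid.
\end{theorem}

Let $K$ be the union of the cubes $[A_R,A_T]$ with $R\subseteq T\in\SF$. Sending $A_T$ to the indicator vector of $T$ gives coordinates
\[
K=\bigl\{z\in[0,1]^S \bigm| \{s : z_s\neq0\}\in\SF\bigr\}.
\]
This set is star-shaped about $0$, hence contractible. The translate $aK$ consists of the cubes whose least vertex contains $a$, so $\DP$ is the union of the $aK$ with $a$ positive. List the elements of $A^+$ as $a_0=e,a_1,a_2,\dots$ in order of non-decreasing length, and put $D_n=a_0K\cup\dots\cup a_nK$. We first deduce the theorem from the following proposition, and then prove the proposition.

\begin{proposition}\label{prop:attach}
For $n\geq1$, the intersection $a_nK\cap D_{n-1}$ is non-empty and contractible.
\end{proposition}

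\begin{proof}[Proof of Theorem~\ref{thm:contractible}]
If two subcomplexes and their intersection are contractible, so is their union. By induction every $D_n$ is contractible, and by Whitehead's theorem so is their increasing union $\DP$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:attach}]
Write $a=a_n$. A cube $[aA_R,aA_T]$ lies in $D_{n-1}$ exactly when $aA_R$ contains some $b=a_i$ with $i<n$. We claim that this happens if and only if $R\cap T_a\neq\emptyset$.

If $s\in R\cap T_a$, take $b=as^{-1}$. Conversely, given $b$, write $a^{-1}b=v^{-1}w$ with $v,w\in A_R^+$, and apply Lemma~\ref{lem:key} with $g=av^{-1}=bw^{-1}$. The resulting $c$ is different from $a$, because $c\preceq b$, $b\neq a$ and $l(b)\leq l(a)$. So $c^{-1}a$ is a non-trivial right divisor of both $a$ and $g^{-1}a=v$. By \eqref{eq:letters}, the last letter of a positive word for it lies in $R\cap T_a$. This proves the claim.

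By the claim, $aK\cap D_{n-1}$ is the translate by $a$ of
\[
L=\{z\in K \mid z_s=1 \text{ for some } s\in T_a\},
\]
which is non-empty since $a\neq e$. To contract $L$, first move the coordinates outside $T_a$ linearly to $0$, and then move those in $T_a$ linearly to $1$. Both homotopies stay in $K$, the second because $T_a\in\SF$ by Theorem~\ref{thm:BS}(3). Neither changes a coordinate $z_s=1$ with $s\in T_a$, so both stay in $L$.
\end{proof}

\section{Local convexity and the FC-type case}\label{sec:convex}

We now compare the metrics on $\DP$ and $\D$.

\begin{theorem}\label{thm:main}
For every Artin group, $\iota$ identifies $\DP$ with a subcomplex of $\D$ and is a locally isometric embedding. More precisely, $d_{\DP}(x,y)=d_{\D}(x,y)$ for all $x,y\in\DP$ with $d_{\D}(x,y)<1$.
\end{theorem}

We record the consequence for FC-type groups before turning to the proof. The deduction is the standard one, given also in \cite{BCM22}.

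\begin{corollary}\label{cor:FC}
For $A$ of FC-type, $\iota$ is an isometric embedding with convex image, and $\DP$ is CAT(0).
\end{corollary}

\begin{proof}
Join two points of $\DP$ by a geodesic of $\DP$. By Theorem~\ref{thm:main} it is a local geodesic of the CAT(0) space $\D$, so it is the unique geodesic of $\D$ between these points. Thus $\iota$ preserves distances and has convex image. A convex subset of a CAT(0) space is CAT(0).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The proof has a metric step and an algebraic step. The metric step makes no assumption on curvature or local finiteness.

\begin{lemma}\label{lem:project}
Let $Y$ be a subcomplex of a cube complex $X$. Suppose that for every cube $C$ of $X$, the intersection $C\cap Y$ is empty or a face of $C$. Then $d_Y(x,y)=d_X(x,y)$ for all $x,y\in Y$ with $d_X(x,y)<1$.
\end{lemma}

\begin{proof}
If the carrier $F$ of a point $z$ meets $Y$, let $r(z)$ be the projection of $z$ onto the face $F\cap Y$. By (F2), $r(z)$ is then also the projection of $z$ onto $C\cap Y$ in \emph{any} cube $C$ containing $z$. For $z\in Y$ we have $r(z)=z$.

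Let $x=x_0,\dots,x_n=y$ be a string of length less than $1$, with cubes $C_i$, and let $\lambda_i$ be its length up to $x_i$. We show by induction that $r(x_i)$ is defined and $|x_i-r(x_i)|\leq\lambda_i$. This is clear for $i=0$. If it holds for $i-1$, then $r(x_{i-1})$ lies in the face $C_i\cap Y$, and in $C_i$ we have
\[
|x_i-r(x_{i-1})|\leq|x_i-x_{i-1}|+\lambda_{i-1}=\lambda_i<1 .
\]
By (F1) the carrier of $x_i$ meets $C_i\cap Y$, so $r(x_i)$ is defined. Being the point of $C_i\cap Y$ nearest to $x_i$, it is within $\lambda_i$ of $x_i$. This completes the induction.

The points $r(x_{i-1})$ and $r(x_i)$ are the projections of $x_{i-1}$ and $x_i$ onto the same face $C_i\cap Y$, so $|r(x_i)-r(x_{i-1})|\leq|x_i-x_{i-1}|$. Hence $r(x_0),\dots,r(x_n)$ is a string in $Y$ from $x$ to $y$, no longer than the original one. Taking the infimum gives $d_Y(x,y)\leq d_X(x,y)$. The reverse inequality holds because every string in $Y$ is a string in $X$.
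\end{proof}

It remains to check the hypothesis for $\DP\subseteq\D$.

\begin{lemma}\label{lem:face}
For every cube $C$ of $\D$, the intersection $C\cap\DP$ is empty or a face of $C$.
\end{lemma}

\begin{proof}
Write $C=[gA_R,gA_T]$, and let $\mathcal P$ be the collection of sets $U$ with $R\subseteq U\subseteq T$ for which $gA_U$ is positive. We show that $U,V\in\mathcal P$ implies $U\cap V\in\mathcal P$.

By Theorem~\ref{thm:BS}(2), a positive element of $gA_U$ has the form $gxy^{-1}$ with $x,y\in A_U^+$. Multiplying it on the right by $y$ gives a positive element $a\in gA_U^+$. Likewise there is a positive element $b\in gA_V^+$. Both lie in $gA_T^+$, so Lemma~\ref{lem:key} provides a positive $c$ such that $g^{-1}c$ is a left divisor of both $g^{-1}a\in A_U^+$ and $g^{-1}b\in A_V^+$. By \eqref{eq:letters}, $c\in gA_{U\cap V}$. Hence $U\cap V\in\mathcal P$.

If $\mathcal P$ is non-empty, it therefore has a least member $U_0$, and it clearly contains every set between $U_0$ and $T$. So the positive vertices of $C$ are exactly those of the face $[gA_{U_0},gA_T]$. By Lemma~\ref{lem:embed}, this face is $C\cap\DP$.
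\end{proof}

Lemma~\ref{lem:embed} gives the embedding, and Lemmas~\ref{lem:project} and~\ref{lem:face} give the equality of distances. Since $d_{\D}\leq d_{\DP}$, the map $\iota$ is in particular isometric on every open ball of radius $1/2$ in $\DP$. This proves Theorem~\ref{thm:main}. \qed

\end{document}
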